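\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\Rows}{\mathcal S}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Poincar\'e Presentation\\ of Hilbert Modular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be the ring of integers of a real quadratic field. Jespers, Kiefer and del R\'{\i}o proved that Poincar\'e's method applies to the action of $\PSL_2(R)$ on a product of two hyperbolic planes: the side pairing transformations of a Ford type fundamental domain generate the group, and the pairing and cycle relations define it. We give a short self-contained proof, valid for every class number. An elementary computation with lines and hyperbolas shows that each edge of the tessellation lies in exactly three tiles, apart from one orbit of edges that lie in four. A single covering space then yields both the generators and the relations. As a by-product, every cycle relation has length three, except for the commutation of two translations.
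\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the presentation theorem of Jespers, Kiefer and del R\'{\i}o \cite[Theorems 5.3 and 6.24]{JKR} for the Hilbert modular group $\Gamma=\PSL_2(R)$ of a real quadratic field. Their interest came from integral group rings, whose unit groups often involve groups acting discontinuously on a product of hyperbolic spaces. Building on work of Cohn \cite{Cohn1,Cohn2}, they studied a Ford type fundamental domain $\F\subseteq\Hy^2\times\Hy^2$ and showed that its side pairing transformations, with the pairing and cycle relations, give a presentation of $\Gamma$.

As $\F$ is not a convex polyhedron, the classical theorem of Poincar\'e (see \cite{EP,JKR2}) does not apply. Two things have to be proved.
\begin{enumerate}
\item[(1)] Every edge of $\F$ lies in exactly two sides, and the tiles around it form a single circuit. This is needed even to define the cycle relations.
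\item[(2)] The pairing transformations generate $\Gamma$, and no further relations are needed.
\end{enumerate}
In \cite{JKR}, statement (1) rests on Jacobian computations, a study of essential hypersurfaces and local dimensions, and a case analysis of triples of sides. For (2), generators and relations are treated separately, the latter by following a word along a piecewise linear homotopy. It is remarked there that Macbeath's theorem \cite{Macbeath} might be used instead, but that the supporting lemmas would still be required.

Our main simplification concerns (1). We prove a stronger statement, which turns out to be easier: with one explicit exception, four tiles meet in dimension at most one (Proposition~\ref{key}). The point is that the hypersurface between two cusps can be cut into planar slices on which all the other relevant hypersurfaces become lines and hyperbolas, and these are told apart by their slopes and asymptotes. It follows that the tiles around an edge form a triangle or a square. No derivatives are computed, and we never have to decide which hypersurfaces actually bound $\F$.

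For (2) we use a covering space. This idea is classical; see \cite{Macbeath,Maskit,Abels} and \cite[Chapter I.8]{BH}. From \cite{JKR} we keep the definitions, the idea of deleting a set of codimension three and comparing tiles at each remaining point, and a few short arguments that are credited where they occur. No result of that paper is assumed.

Presentations of arithmetic groups can also be obtained from Vorono\"{\i}'s algorithm \cite{BCNS}, and Hilbert modular domains have been studied further in \cite{QV,Stromberg,Toth}. These works have other aims. We know of no proof of the theorem other than that of its authors, and we have not found the four-tile statement in the literature.

Sections 2 and 3 contain the notation and the standard properties of $\F$. Section 4 bounds the intersections of tiles, and Section 5 deduces (1). The presentation is obtained in Section 6 as Theorem~\ref{main}. A general position lemma is proved in the appendix.

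\section{Background}

Let $k>1$ be a square-free integer and $K=\Q(\sqrt k)$, with conjugation $a\mapsto a'$. Put $\omega=(1+\sqrt k)/2$ if $k\equiv1\bmod 4$ and $\omega=1+\sqrt k$ otherwise. Then $R=\Z[\omega]$ and $\omega'<0<\omega$. Let $\epsilon>1$ be the fundamental unit of $R$.

We regard $X=\Hy^2\times\Hy^2$ as a convex open subset of $\R^4$, with points $Z=(z_1,z_2)$, where $z_j=x_j+iy_j$ and $y_j>0$. An element of $\Gamma=\PSL_2(R)$ acts on $z_1$ as a M\"obius transformation and on $z_2$ through its conjugate. We also use the coordinates $s_1,s_2,r,h$ given by
\[
x_1=s_1+s_2\omega,\qquad x_2=s_1+s_2\omega',\qquad r=y_1/y_2,\qquad h=y_1y_2 .
\]
We call $h$ the \emph{height} and put $\pi(Z)=(x_1,x_2,r)$. Let $\Rows=\{(c,d)\in R^2: cR+dR=R\}$. If $g\in\Gamma$ has second row $(c,d)\in\Rows$, then
\begin{equation}\label{height}
h(gZ)=\frac{h(Z)}{\|cZ+d\|},\qquad\text{where}\quad \|cZ+d\|=|cz_1+d|^2\,|c'z_2+d'|^2 .
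\end{equation}
The stabilizer $\Gamma_\infty$ of $\infty$ preserves $h$ and consists of the maps
\begin{equation}\label{stab}
Z\mapsto(\epsilon^{2n}z_1+b,\ \epsilon^{-2n}z_2+b')\qquad(n\in\Z,\ b\in R).
\end{equation}
We write $P_1$ and $P_2$ for the translations by $b=1$ and $b=\omega$.

Every set whose dimension we consider is a countable union of semi-algebraic sets. Its dimension is the largest dimension of one of the pieces; by Baire's theorem this does not depend on the decomposition. We use the following standard facts \cite[Sections 2.3 and 2.8]{BCR}. Dimensions add under products and do not increase under semi-algebraic maps. A subset of $\R^n$ has dimension $n$ exactly when it has an interior point. Finally, cylindrical decomposition gives:
\begin{itemize}
\item[(D)] If all slices $t=\text{constant}$ of a semi-algebraic set of points $(x_1,x_2,t)$ have dimension at most $j$, and all but finitely many have dimension less than $j$, then the set has dimension at most $j$.
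\end{itemize}

\section{Fundamental Domain}

The domain of \cite{JKR} is $\F=\F_0\cap\pi\inv(B)$, where
\begin{align*}
\F_0&=\{Z\in X:\|cZ+d\|\ge1\text{ for all }(c,d)\in\Rows\},\\
B&=\{(x_1,x_2,r): |s_1|,|s_2|\le\tfrac12,\ \epsilon^{-2}\le r\le\epsilon^2\}.
\end{align*}
By \eqref{height}, $\F_0$ is the set of points that are highest in their orbit, so it is $\Gamma_\infty$-invariant. The sets $g\F$ with $g\in\Gamma$ are the \emph{tiles}. The material of this section is essentially known \cite{Cohn1,JKR}.

The group $\Gamma_\infty$ also acts on the triples $(x_1,x_2,r)$. The translates of $B$, which we call \emph{bricks}, tessellate the half-space $r>0$. Those with a given $n$ in \eqref{stab} fill the \emph{layer} $\epsilon^{4n-2}\le r\le\epsilon^{4n+2}$. They are the prisms over the parallelograms of a \emph{grid} in the $(x_1,x_2)$-plane, whose lines have slopes
\begin{equation}\label{slopes}
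\epsilon^{-4n}>0\qquad\text{and}\qquad\epsilon^{-4n}\omega'/\omega<0 .
\end{equation}
In particular, lines of different grids are never parallel.

\begin{lemma}\label{finite}
Let $C\subseteq X$ be compact and $M>0$. Up to unit factors, only finitely many $(c,d)\in\Rows$ satisfy $\|cZ+d\|\le M$ for some $Z\in C$.
\end{lemma}

\begin{proof}
Multiplying $(c,d)$ by $\epsilon$ preserves $\|cZ+d\|$ and multiplies $|cz_1+d|/|c'z_2+d'|$ by $\epsilon^2$. So we may assume that this quotient lies in $[\epsilon\inv,\epsilon]$. Then $cz_1+d$ and $c'z_2+d'$ are bounded. Their imaginary parts bound $c,c'$, and their real parts then bound $d,d'$. This leaves finitely many $c,d\in R$.
\end{proof}

Hence, on each compact set, the function
\[
m(Z)=\min\{\|cZ+d\|:(c,d)\in\Rows,\ c\ne0\}
\]
is the minimum of finitely many polynomials. We have $m\ge h^2$, and $m$ increases strictly with $h$ when $\pi(Z)$ is fixed. So $(\pi,m):X\to\R^4$ is continuous and injective, and therefore a homeomorphism onto an open set. In these coordinates $\F$ is cut out by a box:
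\begin{equation}\label{box}
\F=\{\pi\in B,\ m\ge1\},\qquad \F^\circ=\{\pi\in B^\circ,\ m>1\}.
\end{equation}

\begin{lemma}\label{domain}
\begin{enumerate}
\item The tiles form a locally finite closed cover of $X$, and $\F^\circ\cap g\F=\emptyset$ for $g\ne1$.
\item The interior $\F^\circ$ is connected and dense in $\F$.
\item Every point of $X$ has arbitrarily small open neighbourhoods $U$ such that $U\setminus\F$ is connected or empty.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{finite} every orbit has a highest point, and $\Gamma_\infty$ moves this point into $\F$. Let $C$ be compact and suppose that $Z\in C$ and $gZ\in\F$. The second row of $g$ satisfies $\|cZ+d\|\le1$, so $g$ lies in one of finitely many cosets $\Gamma_\infty g_i$. Each $\pi(g_iC)$ meets finitely many bricks, so there are finitely many such $g$. If moreover $Z\in\F^\circ$, then $m(Z)>1$ forces $c=0$, and $\pi(Z)\in B^\circ$ forces $g=1$. This proves part 1.

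Density of $\F^\circ$ and part 3 are local properties of the box $B\times[1,\infty)$, so they follow from \eqref{box}. Finally, increasing $h$ joins any point of $\F^\circ$, within $\F^\circ$, to the connected subset $\{\pi\in B^\circ,\ h>1\}$.
\end{proof}

\section{A geometrical property of the tessellation}

For $A\subseteq\Gamma$ put $I(A)=\bigcap_{g\in A}g\F$. Call $g_1,g_2\in\Gamma$ \emph{adjacent} if $g_1\F\cap g_2\F$ has dimension $3$. A \emph{square} is a set of the form $\{g,\,gP_1,\,gP_1P_2,\,gP_2\}$, taken in this cyclic order. Three distinct elements lie in at most one square.

If $A\subseteq\Gamma_\infty$, then $I(A)$ is the part of $\F_0$ lying over the intersection of the corresponding bricks. As $\F_0$ contains $\{h\ge1\}$, the dimension of $I(A)$ exceeds that of this intersection by one, unless both are empty. Looking at four bricks around a vertex of a grid, we obtain:
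\begin{itemize}
\item[(S)] Consecutive elements of a square are adjacent. Two opposite tiles of a square have the same intersection as all four, and it has dimension $2$.
\end{itemize}

A \emph{wall} is any subset of $X$ given by an equation $x_2=\alpha x_1+\beta$ with $\alpha\ne0$, or $y_1^2=\rho y_2^2$ with $\rho>0$. Two distinct bricks are separated by a line of their grid or by a plane between layers. So any two tiles indexed by $\Gamma_\infty$ lie on opposite sides of a wall, and they meet inside it. Three such tiles meet inside two different walls, because one wall cannot separate them pairwise (compare \cite[Lemma 5.1]{JKR}).

\begin{proposition}\label{key}
Let $A\subseteq\Gamma$.
\begin{enumerate}
\item If $|A|=3$, then $\dim I(A)\le2$.
\item If $|A|=4$, then $\dim I(A)\le1$ unless $A$ is a square.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $g(\infty)\in K\cup\{\infty\}$ the \emph{cusp} of $g$ and of $g\F$. After translating $A$, we may assume that $\infty$ is a most frequent cusp in $A$.

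\medskip
\emph{Case 1: all cusps are $\infty$.} Two different walls meet in dimension at most $2$, which gives part 1. If $|A|=4$ and $\dim I(A)\ge2$, the four bricks contain a common segment. If they lie in one layer, they surround a vertex of its grid, so $A$ is a square. Otherwise the segment lies in the plane between two consecutive layers. Three parallelograms of one grid share at most a point, so each of these layers contains two of the bricks. Then the segment lies over a line of each of the two grids, contrary to \eqref{slopes}.

\medskip
\emph{Case 2: some cusp is finite.} Let $g\in A$ have cusp $\nu\neq\infty$, and let $(c,d)$ be the second row of $g\inv$, so that $\nu=-d/c$. For $Z\in I(A)$, both $Z$ and $g\inv Z$ lie in $\F_0$ and so have the same height. By \eqref{height},
\begin{equation}\label{tie}
|z_1-\nu|^2\,|z_2-\nu'|^2=(cc')^{-2}\qquad\text{on }I(A).
\end{equation}

Now fix $g\in A$ whose cusp $\mu$ is most frequent among the finite ones. With its $c$, take $|c|(z_1-\mu)$ and $|c'|(z_2-\mu')$ as new coordinates, again written $z_j=x_j+iy_j$. The family of walls is unchanged, since it is preserved by all maps $z_j\mapsto a_jz_j+b_j$ with $a_j>0$ and $b_j\in\R$. The identity
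\[
\frac{az+b}{cz+d}=\frac ac-\frac1{c^2(z-\mu)}
\]
shows that $g\inv$ becomes $J(Z)=(-1/z_1,-1/z_2)$ followed by a map of this kind. Hence $J$ sends the intersection of two tiles with cusp $\mu$ into a wall. Equation \eqref{tie} for $\mu$ becomes $|z_1z_2|=1$. For any further finite cusp it becomes
\[
|z_1-p|^2\,|z_2-q|^2=\kappa\qquad(p,q\in\R\setminus\{0\},\ \kappa>0),
\]
and different cusps give different values of $p$.

On the hypersurface $|z_1z_2|=1$ we use the coordinates $x_1$, $x_2$ and $t=|z_1|^2$. There
\[
y_1^2=t-x_1^2,\qquad y_2^2=t\inv-x_2^2,\qquad J(Z)=\bigl(t\inv(-x_1+iy_1),\ t(-x_2+iy_2)\bigr).
\]
So our conditions take the following forms.
\[
\begin{array}{lrl}
Z\text{ lies in a wall:}&\text{(i)}& x_2=\alpha x_1+\beta,\quad\text{or}\\[2pt]
&\text{(ii)}& x_1^2-\rho x_2^2=t-\rho t\inv;\\[5pt]
J(Z)\text{ lies in a wall:}&\text{(iii)}& x_2=\alpha t^{-2}x_1-\beta t\inv,\quad\text{or}\\[2pt]
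&\text{(iv)}& x_1^2-\rho t^4x_2^2=t-\rho t^3;\\[5pt]
\text{a further cusp:}&\text{(v)}& (t+p^2-2px_1)(t\inv+q^2-2qx_2)=\kappa .
\end{array}
\]
For every $t>0$, each equation defines a curve in the $(x_1,x_2)$-plane. Except for at most one $t$, it is a line or a non-degenerate hyperbola.

If $|A|=3$, the cusps have multiplicities $(2,1)$ or $(1,1,1)$. In both cases $I(A)$ satisfies one of the equations, so $\dim I(A)\le2$ by (D).

If $|A|=4$, then $I(A)$ satisfies two of the equations, and the two curves differ for all but finitely many $t$. We check this for each possible list of multiplicities.
\begin{itemize}
\item $(3,1)$: we have two different walls. These give different curves of type (i) or (ii).
\item $(2,2)$: we have one of (i), (ii) and one of (iii), (iv). The slopes of the line or asymptotes are constant for the first curve, and are non-zero multiples of $t^{-2}$ for the second.
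\item $(2,1,1)$: we have one of (i), (ii), together with (v). Only the latter has a vertical asymptote.
\item $(1,1,1,1)$: we have two curves (v), with parameters $p_1\ne p_2$. Their vertical asymptotes $x_1=(t+p_j^2)/(2p_j)$ agree only for $t=p_1p_2$.
\end{itemize}
Two different curves, each a line or a non-degenerate hyperbola, have at most four common points. So $\dim I(A)\le1$ by (D).
\end{proof}

\section{Sides, Edges and Cycles}

The following notions are those of \cite{JKR}.

\begin{definition}
If $S=\F\cap\gamma\inv\F$ has dimension $3$, then $S$ is a \emph{side} of $\F$ and $\gamma=\gamma_S$ is a \emph{pairing transformation}. The side paired with $S$ is $S^*=\gamma_S(S)=\F\cap\gamma_S\F$.

An \emph{edge} is a $2$-dimensional intersection $E$ of tiles such that every tile either contains $E$ or meets it in dimension at most $1$. It is an \emph{edge of $\F$} if $E\subseteq\F$.
\end{definition}

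By part 1 of Proposition~\ref{key}, $S$ determines $\gamma_S$. Clearly $\gamma_{S^*}=\gamma_S\inv$, and $g_1,g_2$ are adjacent exactly when $g_1\inv g_2$ is a pairing transformation. We regard each subset of $\Gamma$ as a graph under adjacency.

For $Z\in X$ let $A_Z=\{g\in\Gamma:Z\in g\F\}$. By Lemma~\ref{domain}, this set is finite and non-empty, and $A_W\subseteq A_Z$ for all $W$ near $Z$. Therefore
\[
\Omega=\{Z\in X:\dim I(A_Z)\ge2\}
\]
is open. It contains the interior of every tile. Its complement is covered by countably many sets $I(A)$ of dimension at most $1$, so $\dim(X\setminus\Omega)\le1$.

\begin{lemma}\label{triangle}
If $|A_Z|\le3$, then any two distinct elements $g_1,g_2$ of $A_Z$ are adjacent.
\end{lemma}

\begin{proof}
Choose $g_3\ne g_1,g_2$ with $A_Z\subseteq\{g_1,g_2,g_3\}$. By Lemma~\ref{domain}, $Z$ has an open neighbourhood $U$ such that $O=U\setminus g_3\F$ is connected, is covered by $g_1\F$ and $g_2\F$, and meets the interior of both. Removing $g_1\F\cap g_2\F$ from $O$ leaves the disjoint non-empty open sets $O\setminus g_1\F$ and $O\setminus g_2\F$. So $\dim(g_1\F\cap g_2\F)\ge3$ by Lemma~\ref{cone}. Equality holds because this intersection has no interior point.
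\end{proof}

\begin{lemma}\label{edges}
The edges are exactly the sets $I(A_Z)$ with $Z\in\Omega$ and $|A_Z|\ge3$. For such $Z$, the graph $A_Z$ is a circuit of length $3$ or $4$, and in the second case it is a square.
\end{lemma}

\begin{proof}
Given such a $Z$, choose $A\subseteq A_Z$ with $|A|=3$. By Proposition~\ref{key}, $E=I(A)$ has dimension $2$. If $g\notin A$ and $\dim(E\cap g\F)=2$, then $A\cup\{g\}$ is a square, and so $E\subseteq g\F$ by (S). Thus $E$ is an edge. Since $Z\in\Omega$, this argument applies to each $g\in A_Z\setminus A$. Hence $E=I(A_Z)$, and $A_Z$ is either $A$ or the unique square containing $A$. It is a circuit by Lemma~\ref{triangle} or by (S), respectively.

Conversely, let $E$ be an edge. As in \cite[Proposition 6.3]{JKR}, the countably many tiles not containing $E$ meet it in dimension at most $1$, so some $Z\in E$ lies in none of them. Then $E=I(A_Z)$ and $Z\in\Omega$, and $|A_Z|\ge3$ by Lemma~\ref{triangle}.
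\end{proof}

The tiles containing $I(A_Z)$ are precisely those indexed by $A_Z$. So every edge of $\F$ lies in exactly two sides of $\F$, and the next definition makes sense. We introduce a symbol $[\gamma]$ for each pairing transformation $\gamma$.

\begin{definition}
The \emph{pairing relations} are $[\gamma][\gamma\inv]=1$.

Given an edge $E_1$ of $\F$ and a side $S_1\supseteq E_1$, put $E_{i+1}=\gamma_{S_i}(E_i)$, and let $S_{i+1}$ be the side other than $S_i^*$ that contains $E_{i+1}$. Let $n$ be the least period of the sequence $(E_i,S_i)$, and let $e$ be the order of $\gamma_{S_n}\cdots\gamma_{S_1}$. The \emph{cycle relation} of $(E_1,S_1)$ is $([\gamma_{S_n}]\cdots[\gamma_{S_1}])^e=1$.
\end{definition}

\begin{lemma}\label{cycle}
Let $g_0=1,\ g_1=\gamma_{S_1}\inv,\ g_2,\dots$ run periodically around the circuit $\{g:E_1\subseteq g\F\}$, and let $\ell$ be its length. Then $n$ and $e$ are finite, $ne=\ell$, and the cycle relation of $(E_1,S_1)$ reads
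\[
[g_\ell\inv g_{\ell-1}]\cdots[g_2\inv g_1][g_1\inv g_0]=1 .
\]
\end{lemma}

\begin{proof}
The two sides of $\F$ containing $g_i\inv E_1$ are $\F\cap g_i\inv g_{i\pm1}\F$. Induction therefore gives $E_i=g_{i-1}\inv E_1$ and $\gamma_{S_i}=g_i\inv g_{i-1}$. So $\ell$ is a period, and $n$ divides $\ell$. Moreover $(\gamma_{S_n}\cdots\gamma_{S_1})^j=g_{jn}\inv$, which is trivial exactly when $\ell$ divides $jn$. Hence $ne=\ell$.
\end{proof}

\section{Generators and Defining Relations of $\Gamma$}

Let $\Delta$ be the group defined by the generators $[\gamma]$ and the pairing and cycle relations, and let $\varphi:\Delta\to\Gamma$ be the homomorphism $[\gamma]\mapsto\gamma$. We construct its inverse. A \emph{labelling} of $A\subseteq\Gamma$ is a map $f:A\to\Delta$ such that
\[
f(g_2)=f(g_1)\,[g_1\inv g_2]\qquad\text{whenever $g_1,g_2\in A$ are adjacent.}
\]

\begin{lemma}\label{label}
There is a labelling $f$ of $\Gamma$ with $f(1)=1$.
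\end{lemma}

\begin{proof}
Let $Z\in\Omega$. We claim that any value prescribed at one element of $A_Z$ extends uniquely to a labelling of $A_Z$. After a translation we may assume that this element is $1$. By Lemmas~\ref{triangle} and~\ref{edges}, the graph $A_Z$ is a point, a pair of adjacent points, or a circuit. The pairing relations make the conditions for $(g_1,g_2)$ and $(g_2,g_1)$ equivalent. By Lemma~\ref{cycle}, going once around a circuit returns the initial value. This proves the claim.

Let $\widetilde\Omega$ be the set of pairs $(Z,f)$, where $Z\in\Omega$ and $f$ is a labelling of $A_Z$. Over the open set $U_Z=\{W\in\Omega:A_W\subseteq A_Z\}$, each labelling $f$ of $A_Z$ gives a sheet
\[
\{(W,f|_{A_W}):W\in U_Z\}.
\]
By the claim, these sheets partition the part of $\widetilde\Omega$ over $U_Z$. If a sheet over $U_{Z_1}$ and a sheet over $U_{Z_2}$ meet above $W$, then they coincide above $U_W$. So the sheets make $\widetilde\Omega$ a covering space of $\Omega$.

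By Lemma~\ref{cone}, the open set $\Omega$ is connected and simply connected. Hence the covering has a continuous section $Z\mapsto(Z,f_Z)$. Continuity means that $f_W=f_Z|_{A_W}$ for $W$ near $Z$. For fixed $g$, the value $f_Z(g)$ is thus locally constant on $g\F\cap\Omega$. This set is connected, since it lies between $g\F^\circ$ and its closure (Lemma~\ref{domain}). So the value is a constant $f(g)$.

The tiles of two adjacent elements have a common point in $\Omega$, because $\dim(X\setminus\Omega)\le1$. Hence $f$ is a labelling of $\Gamma$. Finally, multiply it on the left by $f(1)\inv$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be the ring of integers of any real quadratic field. Then $\Gamma=\PSL_2(R)$ is generated by the pairing transformations of $\F$, and the pairing and cycle relations form a complete set of relations.

Moreover, each cycle relation either has length $3$ or is equivalent, modulo the pairing relations, to $[P_1][P_2]=[P_2][P_1]$.
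\end{theorem}

\begin{proof}
Let $f$ be as in Lemma~\ref{label}. Then $f(g\gamma)=f(g)[\gamma]$ for all $g\in\Gamma$ and all pairing transformations $\gamma$. By the pairing relations every element of $\Delta$ is a product of generators, so $f\circ\varphi$ is the identity.

Next, $\varphi(f(g))g\inv$ takes the same value at adjacent elements, so it is constant on the connected graph $A_Z$ for each $Z\in\Omega$. This constant depends locally constantly on $Z$. As $\Omega$ is connected and meets every tile, $\varphi(f(g))g\inv=\varphi(f(1))=1$ for all $g$. Thus $\varphi\circ f$ is the identity too, and $\varphi$ is an isomorphism.

The last assertion follows from Lemmas~\ref{edges} and~\ref{cycle}.
\end{proof}

For completeness we also recover the finiteness statement \cite[Lemma 6.25]{JKR}.

\begin{proposition}
If $R$ is a principal ideal domain, then $\F$ meets only finitely many tiles, so the presentation is finite.
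\end{proposition}

\begin{proof}
The vectors $\bigl((cz_1+d)/\sqrt{y_1},\,(c'z_2+d')/\sqrt{y_2}\bigr)$ with $c,d\in R$ form a lattice in $\C^2$ whose covolume is independent of $Z$. By Minkowski's convex body theorem there is a constant $M$ such that, for each $Z$, some $(c,d)\ne(0,0)$ satisfies $\|cZ+d\|\le Mh(Z)$. Dividing by a greatest common divisor, we may take $(c,d)\in\Rows$. So $h\ge1/M$ on $\F$. Hence $\F\cap\{h\le1\}$ is compact and meets finitely many tiles.

If $Z$ and $gZ$ lie in $\F$ and $h(Z)>1$, then $m(Z)>1$. So $g\in\Gamma_\infty$ and $gB$ meets $B$, which leaves finitely many $g$.
\end{proof}

\appendix
\section{Appendix: A Topological Lemma}

The following is a standard general position argument. For connectedness and totally geodesic subspaces it appears in \cite[Section 3]{JKR2}.

\begin{lemma}\label{cone}
Let $O\subseteq\R^4$ be a non-empty open set, and let $N\subseteq\R^4$ be a countable union of semi-algebraic sets.
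\begin{enumerate}
\item If $O$ is connected and $\dim N\le2$, then $O\setminus N$ is path-connected.
\item If $O$ is convex, $\dim N\le1$ and $O\setminus N$ is open, then $O\setminus N$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $O$ is convex. Let $L\subseteq O\setminus N$ be a non-empty semi-algebraic set with $\dim L+\dim N\le2$. The union of the lines joining a point of $L$ to a point of $N$ is a polynomial image of $L\times N\times\R$, so it has dimension at most $3$. Choose $v\in O$ outside it. Then the cone over $L$ with vertex $v$ lies in $O\setminus N$.

Taking for $L$ a pair of points proves part 1 for convex $O$. The general case follows by passing along a chain of overlapping open balls, since $N$ has no interior point. For part 2, every loop in the open set $O\setminus N$ is homotopic to a polygonal loop. Taking its image for $L$, we contract it along the cone.
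\end{proof}

\begin{thebibliography}{99}

\bibitem{Abels} H. Abels, \emph{Generators and relations for groups of homeomorphisms}, in: Transformation Groups (Newcastle upon Tyne, 1976), Cambridge University Press, 1977.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BCNS} O. Braun, R. Coulangeon, G. Nebe and S. Sch\"onnenbeck, \emph{Computing in arithmetic groups with Vorono\"{\i}'s algorithm}, J. Algebra 435 (2015), 263--285.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{Cohn1} H. Cohn, \emph{On the shape of the fundamental domain of the Hilbert modular group}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 190--202.

\bibitem{Cohn2} H. Cohn, \emph{A numerical survey of the floors of various Hilbert fundamental domains}, Math. Comp. 19 (1965), 594--605.

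\bibitem{EP} D. B. A. Epstein and C. Petronio, \emph{An exposition of Poincar\'e's polyhedron theorem}, Enseign. Math. 40 (1994), 113--170.

\bibitem{JKR} E. Jespers, A. Kiefer and \'A. del R\'{\i}o, \emph{Presentations of groups acting discontinuously on direct products of hyperbolic spaces}, Math. Comp. 85 (2016), 2515--2552. Statement numbers refer to arXiv:1504.07783.

\bibitem{JKR2} E. Jespers, A. Kiefer and \'A. del R\'{\i}o, \emph{Revisiting Poincar\'e's Theorem on presentations of discontinuous groups via fundamental polyhedra}, Expo. Math. 33 (2015), 401--430.

\bibitem{Macbeath} A. M. Macbeath, \emph{Groups of homeomorphisms of a simply connected space}, Ann. of Math. 79 (1964), 473--488.

\bibitem{Maskit} B. Maskit, \emph{On Poincar\'e's theorem for fundamental polygons}, Adv. Math. 7 (1971), 219--230.

\bibitem{QV} J. Quinn and A. Verjovsky, \emph{Cusp shapes of Hilbert--Blumenthal surfaces}, arXiv:1711.02418.

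\bibitem{Stromberg} F. Str\"omberg, \emph{A reduction algorithm for Hilbert modular groups}, J. Number Theory (2022).

\bibitem{Toth} D. T\'oth, \emph{On an estimate on G\"otzky's domain}, arXiv:2403.00469.

\end{thebibliography}

\end{document}
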